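\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of approximation with no critical points]
{A short proof of smooth approximation with no critical points on
separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azagra and Jim\'enez-Sevilla proved that, on an
infinite-dimensional separable Banach space with a LUR and $C^p$
smooth norm, every continuous function can be approximated, within
any positive continuous error, by a $C^p$ smooth function with no
critical points. We give a short proof, which needs only a $C^p$
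smooth bump function. Baire's theorem removes the critical points
from a dense union of finite-dimensional subspaces. A comparison of
two flows then yields a local diffeomorphism, close to the identity,
whose range misses all the remaining ones.
\end{abstract}

\maketitle

\section{Introduction and main results}

By the Morse-Sard theorem \cite{Sard}, the critical values of a
sufficiently smooth mapping between Euclidean spaces form a null
set. This fails for $C^\infty$ smooth functions on $\ell_2$, as Kupka
\cite{Kupka} showed. One therefore looks for {\em approximate}
Morse-Sard theorems, in which a given continuous function is replaced
by a nearby smooth one with few critical values or, at best, with no
critical points.

Azagra and Cepedello Boiso \cite{AC} obtained approximations with no
critical points on the separable Hilbert space, and H\'ajek and
Johanis \cite{HJ} did so on separable spaces that contain $c_0$ and
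have a $C^p$ smooth bump function. The result that concerns us is due
to Azagra and Jim\'enez-Sevilla \cite[Theorem 1.1]{AJ}. It covers
every infinite-dimensional separable Banach space with a locally
uniformly rotund (LUR) and $C^p$ smooth norm. Its proof builds a
partition of unity on a sphere by a delicate induction, which
confines the critical points to well separated slices, and then
removes those slices with deleting diffeomorphisms. Later work deals
with vector-valued mappings \cite{ADG,GB}, nonseparable spaces
\cite{AGJ} and real-analytic approximation \cite{Wang}. In \cite{ADG}
the critical set is first placed, locally, in a graph of infinite
codimension, and is then removed by an extraction theorem for such
sets.

In this note we prove the theorem of \cite{AJ} without describing the
critical set, and without using the geometry of the norm or any
theorem on deleting diffeomorphisms. Recall that a {\em bump
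function} is a real function with bounded nonempty support. All
spaces are real, derivatives are in the sense of Fr\'echet, and
$p\in\{1,2,\dots,\infty\}$.

\begin{thm}\label{main}
Let $X$ be an infinite-dimensional separable Banach space with a
$C^p$ smooth bump function. Given continuous functions $f:X\to\R$ and
$\varepsilon:X\to(0,\infty)$, there is a $C^p$ smooth function
$g:X\to\R$ such that
\[
|f(x)-g(x)|<\varepsilon(x)\quad\text{and}\quad g'(x)\neq0
\qquad\text{for all }x\in X.
\]
\end{thm}

If the norm is $C^p$ smooth away from $0$, and
$\theta\in C^\infty(\R)$ equals $1$ on $(-\infty,1]$ and $0$ on
$[2,\infty)$, then $\theta(\|\cdot\|)$ is a $C^p$ smooth bump
function. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{AJ},
and shows that the LUR hypothesis can be dropped. As far as we know,
the statement is new in this generality.

The proof has three parts: {\em i)} a smooth approximation $h$ of $f$
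with no critical points on a dense union $E$ of finite-dimensional
subspaces; {\em ii)} a slow flow that carries every point of $X$ to
$E$; and {\em iii)} a return along the same vector field, switched
off on the critical set of $h$. The round trip is a local
diffeomorphism $\Psi$ which misses that set, and $g=h\circ\Psi$.

Several ideas are borrowed. Composing an approximation with a mapping
that avoids its critical set is the scheme of \cite{AC,AJ,ADG}. The
use of $\sigma$-compact sets of derivatives in {\em i)} comes from
\cite{HJ}. Parts {\em ii)} and {\em iii)} are a smooth relative of
the topological negligibility of $Z$-sets \cite{AHW}, and filtrations
by finite-dimensional subspaces are a classical tool in the theory of
Banach manifolds \cite{EE}. We cut off a vector field as in the
isotopy extension theorem \cite[Chapter 8]{Hirsch}, and compare two
flows as in the construction of wave operators \cite{Nelson}. No
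result of these works is used in the proof.

\begin{ex}
For $1<q<\infty$, the usual norms of $\ell_q$ and $L_q(\R^n)$ are
$C^p$ smooth for all integers $p<q$, and $C^\infty$ smooth if $q$ is
an even integer \cite[Chapter V]{DGZ}. Theorem \ref{main} thus gives
the orders of smoothness obtained for these spaces in \cite{AJ}.
\end{ex}

The hypothesis of Theorem \ref{main} is also necessary. So the
characterization given in \cite{AJ} for $p=1$, where condition (1)
below means that $X^*$ is separable \cite[Chapter II]{DGZ}, extends
to every $p$.

\begin{cor}
For an infinite-dimensional separable Banach space $X$, the following
are equivalent:
\begin{enumerate}
\item $X$ has a $C^p$ smooth bump function;
\item every continuous function on $X$ can be approximated, within
any positive continuous error, by a $C^p$ smooth function with no
critical points.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{main} shows that (1) implies (2). Conversely, if $g$ is
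$C^p$ smooth and within $1$ of the norm, then $\theta\circ g$, with
$\theta$ as above, equals $1$ at the origin and vanishes for
$\|x\|\geq3$.
\end{proof}

The nonlinear Hahn-Banach theorem of \cite{AC,AJ} extends in the same
way.

\begin{cor}
Let $X$ be as in Theorem \ref{main}, and let $C_1,C_2$ be disjoint
nonempty closed subsets of $X$. There is a $C^p$ smooth function $g$
with no critical points which is negative on $C_1$ and positive on
$C_2$. In particular, the $C^p$ smooth hypersurface $g^{-1}(0)$
separates $C_1$ from $C_2$.
\end{cor}
\begin{proof}
Take $f=d_1-d_2$ and $\varepsilon=d_1+d_2$ in Theorem \ref{main},
where $d_i=\dist(\cdot,C_i)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ of $X$
whose union $E$ is dense. We agree that the distance to the empty set
is $+\infty$.

Apart from Baire's theorem, we need only the following standard
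result on differential equations. {\em If
$V:(0,\infty)\times X\to X$ is bounded and $C^p$ smooth, then the
equation $y'=V(t,y)$ has a unique solution through each point of
$(0,\infty)\times X$, this solution is defined for all $t>0$, and
each mapping $y(1)\mapsto y(t)$ is a $C^p$ diffeomorphism of $X$.} We
call this family of diffeomorphisms the {\em flow} of $V$. See
\cite[Chapter IV]{Lang} for local existence, uniqueness and smooth
dependence on the initial value. Solutions are global because they
are Lipschitz, and so have a limit at any finite endpoint.

We begin with two lemmas. The first is the usual partition of unity
argument of Bonic and Frampton \cite{BF}.

\begin{lem}\label{glue}
Let $W$ be an open subset of $X$ or of $\R\times X$, and for each
$w\in W$ let $K(w)$ be a convex subset of a Banach space $Z$. Suppose
that every point of $W$ has a neighborhood $N$ with
$\bigcap_{w\in N}K(w)\neq\emptyset$. Then there is a $C^p$ smooth
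mapping $k:W\to Z$ with $k(w)\in K(w)$ for all $w\in W$.
\end{lem}
\begin{proof}
Both $X$ and $\R\times X$ have $C^p$ smooth bump functions. By
translating and dilating one, and composing it with a smooth real
function, we get for each point of $W$ a $C^p$ smooth function
$W\to[0,1]$ which equals $1$ near that point and vanishes off the
corresponding $N$. Since $W$ is Lindel\"of, there are such functions
$\varphi_1,\varphi_2,\dots$ and vectors $z_j\in Z$ such that the
interiors of the sets $\{\varphi_j=1\}$ cover $W$, and $z_j\in K(w)$
whenever $\varphi_j(w)\neq0$. Put
$\psi_j=\varphi_j\prod_{i<j}(1-\varphi_i)$. On $\{\varphi_m=1\}$ we
have $\psi_1+\dots+\psi_m=1$ and $\psi_j=0$ for $j>m$. Hence
$k=\sum_j\psi_jz_j$ is $C^p$ smooth, and $k(w)$ is a convex
combination of points of $K(w)$.
\end{proof}

\begin{lem}\label{generic}
There is a $C^p$ smooth function $h:X\to\R$ such that
$|h-f|<\varepsilon$ on $X$ and $h'(x)\neq0$ for all $x\in E$.
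\end{lem}
\begin{proof}
Lemma \ref{glue}, applied to open intervals, gives $C^p$ smooth
functions $h_0$ and $\delta$ on $X$ with
\[
|h_0(x)-f(x)|<\frac{\varepsilon(x)}2
\qquad\text{and}\qquad
0<\delta(x)<\frac{\varepsilon(x)}{2(1+\|x\|)}.
\]
The set
\[
\Sigma=\{a\,h_0'(x)+b\,\delta'(x):\ a,b\in\R,\ x\in E\}\subset X^*
\]
is $\sigma$-compact, being a continuous image of $\R^2\times E$.
Compact subsets of the infinite-dimensional space $X^*$ are nowhere
dense, so by Baire's theorem there is $u\in X^*\setminus\Sigma$ with
$\|u\|<1$. Put $h(x)=h_0(x)+\delta(x)u(x)$. Then
$|h-f|<\varepsilon$, and
\[
h'(x)=h_0'(x)+u(x)\,\delta'(x)+\delta(x)\,u.
\]
If this vanished at some $x\in E$, then $u$ would belong to $\Sigma$.
\end{proof}

Fix such an $h$. Its critical set $C=\{x\in X:h'(x)=0\}$ is closed
and disjoint from $E$. Give $X\times X$ the maximum norm, and put
\[
D=\{(y,x):|h(y)-f(x)|\geq\varepsilon(x)\},\qquad
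\rho(x)=\min\{1,\dist((x,x),D)\}.
\]
Since $D$ is closed and misses the diagonal, $\rho:X\to(0,1]$ is a
$1$-Lipschitz function, and
\begin{equation}\label{rho}
\|y-x\|<\rho(x)\quad\Longrightarrow\quad|h(y)-f(x)|<\varepsilon(x).
\end{equation}

Our goal is a local $C^p$ diffeomorphism $\Psi:X\to X\setminus C$
with $\|\Psi(x)-x\|<\rho(x)$. Time will run from $1$ down to $0$. At
time $t$, a point $y$ will head for a nearby target $P(t,y)\in E$, at
the speed needed to arrive at time $0$. We first choose the targets.

\begin{fact}\label{target}
There is a $C^p$ smooth mapping $P:(0,\infty)\times X\to X$ such
that, for all $t$, $y$ and $n$,
\begin{enumerate}
\item $\|y-P(t,y)\|<t\rho(y)/4$;
\item $P(t,y)\in E_n$ whenever $\dist(y,E_n)\leq t\rho(y)/5$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $n(t,y)$ be the least $n$ with $\dist(y,E_n)\leq t\rho(y)/5$, and
consider the nonempty convex set
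\[
K(t,y)=\{e\in E_{n(t,y)}:\ \|y-e\|<t\rho(y)/4\}.
\]
Fix $(t,y)$ and $e\in K(t,y)$. The finitely many strict inequalities
$\|y-e\|<t\rho(y)/4$ and $\dist(y,E_j)>t\rho(y)/5$, $j<n(t,y)$,
remain true at all $(s,z)$ near $(t,y)$. At those points
$n(s,z)\geq n(t,y)$, and hence $e\in K(s,z)$. So Lemma \ref{glue}
gives $P$ with $P(t,y)\in K(t,y)$, which implies (1) and (2).
\end{proof}

Let $(A_t)_{t>0}$ be the flow of the vector field
\[
V(t,y)=\frac{y-P(t,y)}{t}.
\]
Thus $A_1$ is the identity. By Fact \ref{target}(1),
\begin{equation}\label{speed}
\|V(t,y)\|<\rho(y)/4<1.
\end{equation}

\begin{fact}\label{limit}
For every $x\in X$, the point $A_t(x)$ converges to a point of $E$ as
$t\to0$.
\end{fact}
\begin{proof}
The curve $y(t)=A_t(x)$ is Lipschitz, so it extends continuously to
$t=0$. Let $c>0$ be the minimum of $\rho(y(t))$ on $[0,1]$, and choose
$n$ with $\dist(x,E_n)<c/5$. Let $Q:X\to X/E_n$ be the quotient map,
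and put $w(t)=Qy(t)/t$ for $0<t\leq1$. Then
\[
w'(t)=\frac{QV(t,y(t))}{t}-\frac{Qy(t)}{t^2}
=-\frac{QP(t,y(t))}{t^2}.
\]
If $\|w(t)\|<c/5$, then $\dist(y(t),E_n)<t\rho(y(t))/5$, so $w'(t)=0$
by Fact \ref{target}(2). Since $\|Qx\|<c/5$, the set
$\{t\in(0,1]:w(t)=Qx\}$ is therefore open in $(0,1]$. It is also
closed, and it contains $1$. Hence $Qy(t)=t\,Qx$ for all $t\in(0,1]$,
and $y(0)\in E_n$.
\end{proof}

Now we switch $V$ off on $C$. The sets $\{(t,y):y\in C\}$ and
$\{(t,y):\dist(y,C)\geq t\}$ are disjoint and closed in
$(0,\infty)\times X$. Lemma \ref{glue}, with $K=\{0\}$ on the first,
$K=\{1\}$ on the second and $K=[0,1]$ elsewhere, gives a $C^p$ smooth
function $\kappa:(0,\infty)\times X\to[0,1]$ which is $0$ on the first
set and $1$ on the second. Let $(B_t)_{t>0}$ be the flow of
$\kappa V$. Every $B_t$ fixes each point of $C$.

\begin{fact}\label{psi}
The limit $\Psi(x)=\lim_{t\to0}B_t^{-1}(A_t(x))$ exists for every
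$x\in X$, and $\Psi$ is a local $C^p$ diffeomorphism. Moreover,
$\Psi(x)\notin C$ and $\|\Psi(x)-x\|<\rho(x)$.
\end{fact}
\begin{proof}
Since $C$ is closed and disjoint from $E$, Fact \ref{limit} shows
that the open sets
\[
U_s=\{x\in X:\ \dist(A_s(x),C)>s\},\qquad 0<s<1,
\]
cover $X$. Let $x\in U_s$ and put $z=B_s^{-1}(A_s(x))$. For
$0<t\leq s$, \eqref{speed} gives
\[
\dist(A_t(x),C)\geq\dist(A_s(x),C)-(s-t)>t,
\]
so $\kappa(t,A_t(x))=1$. Thus the curves $A_t(x)$ and $B_t(z)$ both
solve $y'=\kappa(t,y)V(t,y)$ on $(0,s]$, and they agree at $t=s$. By
uniqueness, $B_t^{-1}(A_t(x))=z$ for all $t\in(0,s]$. Therefore the
limit exists, and
\[
\Psi=B_s^{-1}\circ A_s\quad\text{on }U_s.
\]
In particular, $\Psi$ is a local $C^p$ diffeomorphism. If
$z=\Psi(x)$ belonged to $C$, then so would $A_s(x)=B_s(z)=z$, contrary
to $x\in U_s$.

Finally, we can travel from $x$ to $A_s(x)$ along the first flow, and
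from there to $z$ along the second. This takes time $2(1-s)<2$, and
by \eqref{speed} the speed at a point $y$ is at most $\rho(y)/4$. On
the closed ball of center $x$ and radius $\rho(x)$ we have
$\rho\leq2\rho(x)$, so there the speed is at most $\rho(x)/2$. The
path therefore never reaches the boundary of this ball, and
$\|z-x\|<\rho(x)$.
\end{proof}

Put $g=h\circ\Psi$. This function is $C^p$ smooth, and
$|g-f|<\varepsilon$ by \eqref{rho} and Fact \ref{psi}. For every $x$
we have $h'(\Psi(x))\neq0$ and $\Psi'(x)$ is invertible, so
\[
g'(x)=h'(\Psi(x))\circ\Psi'(x)\neq0.
\]
Theorem \ref{main} is proved. \qed

\begin{rem}
The argument also works when $f$ and $\varepsilon$ are defined only
on an open set $G\subset X$, a case mentioned in \cite{AJ}. Apply
Lemma \ref{generic} on $G$, with the $\sigma$-compact set $E\cap G$ in
place of $E$. Add to $D$ all the points outside $G\times G$, so that
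$\rho\leq\dist(\cdot,X\setminus G)$, and construct $P$ and $\kappa$ on
$(0,\infty)\times G$. By \eqref{speed}, the function $\log\rho$ is
$\frac14$-Lipschitz in time along the trajectories of $V$ and of
$\kappa V$. These therefore stay at a positive distance from
$X\setminus G$ on bounded time intervals. So both flows consist of
diffeomorphisms of $G$, and the limit in Fact \ref{limit} lies in
$E\cap G$. Since $C$ is closed in $G$, this limit is at a positive
distance from $C$, and the rest of the proof is unchanged.
\end{rem}

\end{document}
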